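\documentclass[11pt,reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\title{On the Stability of Second-Order $1$-bit Sigma-Delta Quantization at All Amplitudes and its Critical Oversampling Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A greedy $1$-bit Sigma-Delta ($\Sigma\Delta$) scheme converts the samples $y_n=f(n/\lambda)$ of a bandlimited signal into bits by the recursion
\[
q_n=\operatorname{sign}((h*v)_n+y_n),\qquad v_n=(h*v)_n+y_n-q_n .
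\]
For the sparse second-order filter $h$ of length $k+1$, Joy, Krahmer and Lupoli recently proved that the state $v$ stays bounded if $k\ge3$, $\|f\|_\infty\le\mu<1-e^2/(k+1)^2$, and $\lambda$ is large enough.

We remove the restrictions on $k$ and $\mu$. Every one of these schemes, including the standard second-order scheme $k=1$, is stable at every amplitude $\mu<1$ under sufficient oversampling, with a state bound of the optimal order $1+\frac1{k(1-\mu)}$. We also determine how much oversampling is needed. Whenever $k(1-\mu)$ is below an absolute constant, the critical rate is
\[
\Big(k+\frac1{k(1-\mu)}\Big)^{1+o(1)}\qquad\text{as }\mu\to1,
\]
uniformly in $k$. The $o(1)$ cannot be omitted.
\end{abstract}

\section{Introduction}
Oversampled analog-to-digital converters represent a signal by a fast stream of very coarse values, in the extreme case by one bit per sample. In $\Sigma\Delta$ quantization the bits are produced by a feedback loop, whose state variable records the error accumulated so far. The accuracy of the representation rests on stability, that is, on a uniform bound for this state variable \cite{DD}.

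Beyond first order, stability has been approached in several ways. One line of work considers the standard second-order scheme with constant inputs or special perturbations of them \cite{HZ,PL,FF}. A second one admits arbitrary bounded inputs, but replaces the greedy quantization rule by a rule tuned to the maximal amplitude $\mu$ \cite{DD,Yil}. A third one keeps the greedy rule and uses feedback filters of small $\ell^1$ norm \cite{Gun,DGK}. At second order, such filters have length of order $(1-\mu)^{-1}$.

Joy, Krahmer and Lupoli \cite{JKL} showed that the smoothness of a bandlimited input reduces this length to order $(1-\mu)^{-1/2}$. To our knowledge this is the best guarantee available; see \cite{KL} for its relevance to digital halftoning. They also point out that the standard greedy second-order scheme appears to be stable for all sufficiently oversampled bandlimited signals, and that no proof of this is known.

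In this paper we prove that the filter length need not grow with the amplitude at all, and that the standard scheme is stable at every amplitude below $1$. What does have to grow is the sampling rate. We determine the critical rate, jointly in the amplitude and the filter length, up to a subpolynomial factor.

The paper is organized as follows. Section~\ref{sec:main} gives the background and states the results. Section~\ref{sec:inst} constructs bandlimited signals that cause instability below the critical rate. Section~\ref{sec:stab} proves stability above it, first for a fixed filter and then uniformly for long filters.

\section{Background and Main Results}\label{sec:main}
\subsection{Sigma-Delta quantization}
Let $PW_1(\R)$ be the space of real $f\in L^2(\R)$ whose Fourier transform $\hat f(\xi)=\int f(t)e^{-2\pi i\xi t}dt$ is supported in $[-\frac12,\frac12]$. Equivalently, $f$ extends to an entire function of exponential type at most $\pi$. Throughout,
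\[
0<\mu<1,\qquad \eps:=1-\mu,\qquad \mathcal B_\mu:=\{f\in PW_1(\R):\|f\|_\infty\le\mu\}.
\]
For $f\in\mathcal B_\mu$ and a sampling rate $\lambda\ge1$ we write $y(t)=f(t/\lambda)$, $y_n=y(n)$ and $\gamma_n=1-y_n$. Bernstein's inequality \cite{Boas} gives
\begin{equation}\label{bern}
\|y^{(m)}\|_\infty\le\omega^m\quad(m\ge1),\qquad \omega:=\pi/\lambda .
\end{equation}

Given a filter $h=(h_1,\dots,h_L)$ and initial values $v_{-L},\dots,v_{-1}\in[-1,1]$, the greedy scheme is
\begin{equation}\label{scheme}
q_n=\operatorname{sign}((h*v)_n+y_n),\qquad v_n=(h*v)_n+y_n-q_n\qquad(n\ge0),
\end{equation}
where $\operatorname{sign}(0)=1$. We set $v_n=v_{-L}$ for $n<-L$ and $\|v\|_\infty=\sup_{n\in\mathbb Z}|v_n|$. The scheme is \emph{stable} for $\mathcal B_\mu$ if $\|v\|_\infty$ is bounded uniformly in $f\in\mathcal B_\mu$ and in the initial values. Since $q_nv_n=|(h*v)_n+y_n|-1$, we have
\begin{equation}\label{sign}
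q_nv_n\ge-1 .
\end{equation}
In particular $q_n=\operatorname{sign}(v_n)$ if $|v_n|>1$. Whenever we argue by the symmetry $(v,y,q)\mapsto(-v,-y,-q)$, the quantization rule enters only through \eqref{sign}.

Let $\Delta$ be the backward difference. The filter is of \emph{second order} if
\[
1-\sum_jh_jz^j=(1-z)^2G(z)
\]
for a polynomial $G(z)=\sum_jg_jz^j$. The sequences $u:=g*v$ and $s:=\Delta u$ then satisfy
\begin{equation}\label{double}
\Delta s_n=\Delta^2u_n=y_n-q_n\qquad(n\ge0),
\end{equation}
and the usual bound for the reconstruction error is proportional to $\lambda^{-2}\|u\|_\infty$ \cite{DD}.

\subsection{Filters of minimal support}
The second-order filters of minimal support \cite{Gun,DGK} are
\begin{equation}\label{filter}
h=\Big(\frac{k+1}k,0,\dots,0,-\frac1k\Big),\qquad L=k+1,\quad k\ge1 .
\end{equation}
The case $k=1$ is the standard second-order scheme. For these filters $g_j=1-j/k$ for $0\le j\le k$, and
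\[
\kappa:=G(1)=\frac{k+1}2,\qquad s_n=v_n-\bar v_n,\qquad \bar v_n:=\frac1k\sum_{j=1}^kv_{n-j}.
\]
We put $S_n:=\max_{i\le n}|s_i|$. The argument of the sign in \eqref{scheme} equals $\bar v_n+s_{n-1}+y_n$. Hence
\begin{equation}\label{rise}
v_i\ge-1\text{ for all }i<n\ \text{ and }\ s_{n-1}\ge\gamma_n\quad\Longrightarrow\quad q_n=1\text{ and }v_n\ge-1 .
\end{equation}
The following lemma recovers $v$ from $u$ with constants independent of $k$.

\begin{lemma}\label{lem:inv}
Let $v$ be any real sequence that is constant for all sufficiently negative indices, define $u,s,S$ from it as above, and let $a_j=(j-1)/k^2$. Then
\begin{gather}
v_n-\sum_{j=1}^ka_jv_{n-j}=s_n+\frac{u_{n-1}}k,\qquad \sum_{j=1}^ka_j=1-\frac\kappa k<\frac12,\label{ident}\\
|v_{n-j}-u_n/\kappa|\le6S_n\qquad(0\le j\le k).\label{window}
\end{gather}
\end{lemma}
\begin{proof}
Identity \eqref{ident} follows from $u_{n-1}=\sum_{j=1}^k(1-\frac{j-1}k)v_{n-j}$. For $e_n=v_n-u_n/\kappa$ it gives
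\[
e_n-\sum_ja_je_{n-j}=\Big(1-\frac1k\Big)s_n-\frac1\kappa\sum_ja_j(u_n-u_{n-j}).
\]
As $|u_n-u_{n-j}|\le2\kappa S_n$, the right-hand side is at most $2S_n$ in modulus. Thus $\max_{i\le n}|e_i|\le4S_n$, and \eqref{window} follows.
\end{proof}

\subsection{Main results}
For the filter \eqref{filter}, let $V(k,\mu,\lambda)$ be the supremum of $\|v\|_\infty$ over all $f\in\mathcal B_\mu$ and all initial values in $[-1,1]^{k+1}$. The classical criterion $\|h\|_{\ell^1}+\mu\le2$ gives $V\le1$ at every rate if $k\eps\ge2$. The main theorem of \cite{JKL} gives $V<\infty$ if $k\ge3$, $\eps>e^2/(k+1)^2$, and $\lambda$ exceeds a constant times
\begin{equation}\label{old}
\frac{\mu}{k\eps\,\big(\eps-e^2/(k+1)^2\big)} .
\end{equation}
For large $k$ and small $k\eps$, the state bound there is approximately $2e^2/(k\eps)$. Our results are expressed in terms of
\[
\Lambda:=k+\frac1{k\eps}.
\]

\begin{theorem}[Stability at all amplitudes]\label{thm:main}
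For every $\delta>0$ there are constants $C_\delta$ and $k_\delta$ with the following property. If $k\ge1$, $0<\mu<1$ and
\begin{equation}\label{rate}
\lambda\ge C_\delta\,\Lambda\,(\Lambda/k)^{\delta},
\end{equation}
then the scheme with filter \eqref{filter} is stable for $\mathcal B_\mu$, and
\[
\frac4{(k+1)\eps}-1\le V(k,\mu,\lambda)\le1+\frac{C_\delta}{k\eps}.
\]
For $k\ge k_\delta$ the upper bound improves to $1+\frac4{(k+1)\eps}$.
\end{theorem}

In the range treated in \cite{JKL}, condition \eqref{rate} reads $\lambda\ge Ck$, whereas \eqref{old} is at least of order $k^3$ when $\eps$ is of order $k^{-2}$. For a fixed filter we prove more: sparsity is not needed, and the state is controlled by the current sample.

\begin{theorem}[General second-order filters]\label{thm:gen}
Let $h$ be a second-order filter such that $G$ has no zero in $|z|\le1$ and $G'(1)/G(1)>-\frac12$. For every $\delta>0$ there is $C=C(h,\delta)$ such that, for $0<\mu<1$, $f\in\mathcal B_\mu$, $\lambda\ge C\eps^{-1-\delta}$ and all initial values in $[-1,1]^L$,
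\[
|v_n|\le\frac{C}{1-|y_n|}\qquad(n\ge0).
\]
\end{theorem}

The filters \eqref{filter} satisfy these hypotheses. Indeed $g_j\ge0$, $G(1)>0$, and $(1-z)G(z)=1-\frac1k\sum_{j=1}^kz^j$ vanishes in the closed disc only at $z=1$.

\begin{theorem}[Necessity of oversampling]\label{thm:inst}
There is an absolute constant $c_0>0$ such that the following statements hold, even if only zero initial values are admitted in the definition of $V$.
\begin{itemize}
\item[i)] For every $\delta>0$ there is $c(\delta)>0$ such that $V=\infty$ if $k\eps\le c_0$ and $\lambda\le c(\delta)\Lambda^{1-\delta}$.
\item[ii)] For every $k$ there is $c'(k)>0$ such that $V=\infty$ if $\eps\le c'(k)$ and $\lambda\le c'(k)\,\eps^{-1}\log(1/\eps)$.
\item[iii)] For every $k$ and $A>0$ there is $\delta>0$ such that $V\ge A/\eps$ if $\eps\le\delta$ and $\lambda\le\eps^{-1-\delta}$.
\end{itemize}
\end{theorem}

By ii), Theorem~\ref{thm:main} is false for $\delta=0$. Define the \emph{critical rate} $\lambda_*(k,\mu)$ as the infimum of all $\lambda_0\ge1$ such that $V(k,\mu,\lambda)<\infty$ for every $\lambda\ge\lambda_0$. Theorem~\ref{thm:main} together with i) and iii) yields the following.

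\begin{corollary}\label{cor}
If $k\eps\le c_0$, then $c(\delta)\Lambda^{1-\delta}\le\lambda_*(k,\mu)\le C_\delta\Lambda^{1+\delta}$ for every $\delta>0$. For fixed $k$, a choice of rates $\lambda(\eps)$ achieves the optimal order $V=O(1/\eps)$ as $\eps\to0$ if and only if
\[
\liminf_{\eps\to0}\frac{\log\lambda(\eps)}{\log(1/\eps)}>1 .
\]
\end{corollary}

\section{Instability beyond the \texorpdfstring{$\ell^1$}{l1} guarantee}\label{sec:inst}
Inputs that jump in phase with the state variable can make it grow without bound. This idea is due to Y\i lmaz \cite{Yil} and is illustrated in \cite{JKL}. To carry it over to bandlimited signals, we need inputs that are smooth, are fixed in advance, and still work after a perturbation.

\begin{prop}\label{prop:pump}
There are absolute constants $R>1$ and $c,c_0,c_1>0$ with the following property. If $k\eps\le c_0$, there is a smooth $Y:\R\to[-1,1]$ such that:
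\begin{itemize}
\item[i)] $\|Y^{(m)}\|_\infty\le C_m\Lambda^{-m}$ for all $m\ge1$, with $C_m$ depending only on $m$.
\item[ii)] Let $j\ge0$. If $|y_n|\le\mu$ and $|y_n-Y(n)|\le3\eps$ for $0\le n\le R^j/\eps$, then the scheme with filter \eqref{filter} and zero initial values has $\|v\|_\infty\ge cR^{2j}/(k\eps)$.
\item[iii)] If $k^2\eps\le c_1$, then $\Gamma(t):=(1-Y(t/\eps))/\eps$ vanishes for $t\le\frac14$, and $\Gamma(t)$ and $t\Gamma'(t)$ are bounded by a constant depending only on $k$.
\end{itemize}
\end{prop}

\begin{proof}
We choose first a large integer $R$, then a small $c_1$, then a small $c_0$. The letter $C$ denotes absolute constants independent of these choices. Let $t_0=\lfloor1/(3\eps)\rfloor-1\ge1/(4\eps)$. In both cases below, $Y=1$ on $(-\infty,t_0]$.

\smallskip\noindent\textbf{The initial rise.}
For $0\le n\le t_0$ we have $\eps\le\gamma_n\le3\eps$, so $\sum_{n=0}^{t_0}\gamma_n\le1$. As long as all bits equal $1$, we have $-\kappa\le u_n\le-\eps(n+1)^2/2$. Hence the first bit $-1$ occurs at a time $n_0\le\sqrt{2\kappa/\eps}\le t_0/10$. Then $s_{n_0}\ge1$ and $v_{n_0}=s_{n_0}+\bar v_{n_0}\ge0$. By \eqref{rise}, all further bits up to time $t_0$ equal $1$, and $s_n=2-\sum_{i=0}^n\gamma_i\in[1,2]$ for $n_0\le n\le t_0$. Therefore
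\begin{equation}\label{launch}
S_{t_0}\le2,\qquad \tfrac34t_0\le u_{t_0}\le3t_0 .
\end{equation}

\noindent\textbf{Case 1: $k^2\eps\le c_1$.}
Here $u$ moves like a bouncing ball, and small dips of the input throw it to the ground. Put
\[
P_j=R^{j+1}k,\qquad T_j=R^{j-1}t_0/k,\qquad t_{j+1}=t_j+T_{j+1},\qquad\alpha=\frac1{100R}.
\]
The ratio $T_j/P_j=t_0/(Rk)^2$ is as large as we wish if $c_1$ is small. Fix a smooth $\phi\ge0$ supported in $[\frac12,1]$ with integral $1$, and let
\[
Y(t)=1-\frac{P_0}{\alpha T_0}\sum_{j\ge0}\phi\Big(\frac{t-t_j}{\alpha T_j}\Big).
\]
Then $\frac12\le Y\le1$. Properties i) and iii) follow from $T_0\ge\Lambda/(8R)$, $P_0/T_0\le4R^2k^2\eps$ and $t_j\le2R^jt_0=2RkT_j$.

Let $X$ be the $C^1$ function with $X(n)=u_n-s_n/2$, $X'(n)=s_n$ and $X''=y_n-q_n$ on $(n-1,n)$. For $n=\lceil t\rceil$ we have $|X(t)-u_n|\le\frac32S_n$, and in particular $|X|\le4k\|v\|_\infty$. Since $P_jT_j=R^{2j}t_0$, property ii) follows once we show by induction that
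\begin{equation}\label{kick}
|X'|\le\frac{P_j}{10}\ \text{ up to time }t_j,\qquad \frac{P_jT_j}{10R}\le X(t_j)\le3P_jT_j .
\end{equation}
For $j=0$ this follows from \eqref{launch}. Assume it for $j$ and write $P=P_j$, $T=T_j$, $D=40kP$. The step function $\gamma(t)=\gamma_{\lceil t\rceil}$ takes values in $[0,1]$. Since $3\eps RT\le P/R$, its integral over $[t_j,t_j+\alpha T]$ lies in $[0.95P,1.05P]$, and its integral over $[t_j+\alpha T,t_{j+1}]$ is at most $0.05P$. As long as $|X'|$ has not exceeded $3P$, \eqref{window} and \eqref{sign} show that
\[
X''=-\gamma\ \text{ if }X>D,\qquad 1\le X''\le2\ \text{ if }X<-D,\qquad |X''|\le2\ \text{ always}.
\]
We now follow the motion. We will find $|X'|\le2P$ throughout, so these rules stay in force.

During $[t_j,t_j+\alpha T]$, the value of $X$ changes by at most $1.2\alpha PT$ and so stays above $D$. Afterwards $-1.2P\le X'\le-0.85P$ until $X$ reaches $D$, which happens before time $t_j+4T$. Each passage through $[-D,D]$ changes $X'^2$ by at most $8D\le P^2/100$. The excursion below $-D$ reverses the direction and multiplies $X'^2$ by a factor in $[\frac12,2]$. So after a further time of at most $4P\le T$, the function $X$ passes $D$ upwards with $0.58P\le X'\le1.71P$. From then on $P/2\le X'\le2P$ until time $t_{j+1}=t_j+RT$. Hence
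\[
(R-5)PT/2\le X(t_{j+1})\le D+2RPT,
\]
which proves \eqref{kick} for $j+1$.

\smallskip\noindent\textbf{Case 2: $k^2\eps>c_1$.}
Now $k>c_1/c_0$ is large and $\Lambda\le(1+1/c_1)k$. We reverse the input within a fraction of the filter length. Let $\ell=\lfloor k/100\rfloor$ and $t_j=R^jt_0$. Put $Y=(-1)^{j+1}$ on $[t_j+\ell,t_{j+1}]$, and fill the gaps by rescaled copies of a fixed smooth transition. Then i) holds. Property ii) follows from
\begin{equation}\label{flip}
(-1)^ju_{t_j}\ge\max\{R^{2j}t_0/2,\ 600\kappa S_{t_j}\},
\end{equation}
which for $j=0$ is a consequence of \eqref{launch}. Assume \eqref{flip} for some $j$, which by symmetry we take even. Write $t=t_j$, $U=u_t$ and $H=U/\kappa\ge1$, and note that $k\le t$.

By \eqref{window}, $v_{t-k},\dots,v_t\in[0.99H,1.01H]$. If $|v_n|>1$, then $y_n-q_n$ and $v_n$ have opposite signs, so $|v_n|\le|(h*v)_n|$. As $\|h\|_{\ell^1}=1+2/k$, this gives
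\begin{equation}\label{trans}
|v_n|\le2H\qquad(t<n\le t+\ell).
\end{equation}
Let $N$ be the first index $\ge t+\ell$ with $v_N\le1$. On $[t+\ell,Rt]$ we have $\Delta s_n\le3\eps$, and $\Delta s_n\le-1$ before time $N$. By \eqref{double}, $|s_{t+\ell}|\le Ct$ and $|u_{t+\ell}|\le Ct^2$. Since $u_n>0$ for $t+\ell+k\le n<N$, it follows that $N\le Ct$.

Put $P=\max\{1,-s_N\}\le Ct$. Then $s_{N-i}\ge-P+i-2$ for $1\le i\le N-t-\ell$. With \eqref{trans} and $\ell\le\kappa/50$ we obtain
\[
u_{N-1}\ge u_{t+\ell-1}-\tfrac12(P+2)^2\ge0.99U-3H\ell-5P^2\ge0.93U-5P^2 .
\]
On the other hand $\bar v_N=v_N-s_N\le2P$, and among $v_{N-k},\dots,v_{N-1}$ only the values in \eqref{trans} can be negative. Thus
\[
u_{N-1}\le k\bar v_N+2H\ell\le2kP+0.04U .
\]
The two estimates give
\begin{equation}\label{UP}
U\le6P(k+P)\le CPt,\qquad u_{N-1}\le CPt .
\end{equation}
As $U\ge R^{2j}t_0/2$ and $t_0/k$ is large in terms of $R$, we conclude that $P\ge2R^{j+1}\ge6\eps Rt$. Hence $s_N=-P$ and $s_n\le-P/2$ on $[N,Rt]$. For large $R$ this yields
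\begin{equation}\label{newU}
-u_{Rt}\ge RPt/4\ge R^{2j+2}t_0/2 .
\end{equation}

It remains to bound $S_{Rt}$. On $(t,t+\ell]$ we have $|s_n|\le\min\{4H,S_t+k\}$, and $\min\{H,k\}\le CP$ by \eqref{UP}. On $[t+\ell,N)$ the sequence $s$ decreases and is at least $-P-1$. So $S_N\le S_t+CP$. By \eqref{window}, the values $v_{N-k},\dots,v_N$ are at most $1+12S_N$. This bound persists up to time $Rt$, because $v_n=s_n+\bar v_n<\bar v_n$ there. Finally, $s$ decreases only when $q_n=1$, and then $s_n=v_n-\bar v_n\ge-2-12S_N$. Thus $S_{Rt}\le C(S_t+P)$, and
\[
600\kappa S_{Rt}\le C(U+kP)\le CPt\le RPt/4 .
\]
Together with \eqref{newU}, this is \eqref{flip} for $j+1$.
\end{proof}

We now approximate $Y$ by bandlimited functions. For parts ii) and iii) of Theorem~\ref{thm:inst} we use that a bandlimited function can oscillate faster than its bandwidth suggests in regions where it is small, a phenomenon known as superoscillation \cite{Berry}.

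\begin{proof}[Proof of Theorem~\ref{thm:inst}]
Suppose that $F$ is entire of exponential type less than $\pi/\lambda$, real on $\R$, and
\begin{equation}\label{goal}
|F|\le\mu\ \text{ on }\R,\qquad |F-Y|\le\tfrac52\eps\ \text{ on }[0,R^j/\eps].
\end{equation}
For small $\zeta>0$, the function $f(t)=F(\lambda t)\sin(\zeta t)/(\zeta t)$ lies in $\mathcal B_\mu$, and Proposition~\ref{prop:pump} ii) applies to its samples. Hence $V\ge cR^{2j}/(k\eps)$. It remains to construct $F$. Fix a real even Schwartz function $\psi$ with $\hat\psi=1$ near $0$ and $\operatorname{supp}\hat\psi\subset[-\frac14,\frac14]$, and let $\psi_r=r^{-1}\psi(\cdot/r)$.

\smallskip
i) Choose an integer $m\ge2/\delta$. All moments of $\psi$ of positive order vanish, and $\Lambda^2\ge1/\eps$. So Taylor's formula gives
\[
\|Y-Y*\psi_\lambda\|_\infty\le C_m'(\lambda/\Lambda)^m\le\eps/2
\]
if $c(\delta)$ is small. Then $F=(1-2\eps)\,Y*\psi_\lambda$ satisfies \eqref{goal} for every $j$.

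\smallskip
In the other two parts, $k$ is fixed, $\eps$ is small, and we take
\[
F(t)=1-\eps-\eps K(\eps t)^2
\]
with $K$ entire and real on $\R$. Then \eqref{goal} holds provided that
\begin{equation}\label{goalK}
K^2\le1/\eps\ \text{ on }\R,\qquad|K^2-1-\Gamma|\le\tfrac12\ \text{ on }[0,R^j].
\end{equation}

ii) For $M>0$ let $\chi(t)=t+t^2/M^2$. Define an even function by $\Psi(x)=\sqrt{1+\Gamma(t)}$, where $t\ge0$ solves $\chi(t)=x^2$. It equals $1$ for $|x|\le\frac12$. Since $t\chi'(t)\ge\chi(t)$, we have $|dt/dx|\le2t/|x|$. By Proposition~\ref{prop:pump} iii), $\Psi$ is therefore bounded and Lipschitz, with constants depending only on $k$.

For a small $r=r(k)$, the function $\Psi_1=\Psi*\psi_r$ satisfies $|\Psi_1^2-\Psi^2|\le\frac12$ on $\R$. It is even and entire, and $|\Psi_1(z)|\le C_ke^{\sigma|\operatorname{Im}z|}$ with $\sigma=\pi/(2r)$ independent of $M$ and $\eps$. Hence $K(t)=\Psi_1(\sqrt{\chi(t)})$ is entire of type at most $\sigma/M$, is real on $\R$, and satisfies the second condition in \eqref{goalK} for every $j$. Since $\chi\ge-M^2/4$ on $\R$, we also have $K^2\le C_k^2e^{\sigma M}$ there. The choice $M=\log(1/\eps)/(2\sigma)$ gives the first condition for small $\eps$. The type of $F$ is at most $4\sigma^2\eps/\log(1/\eps)$, which proves ii).

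\smallskip
iii) Fix $j$ with $cR^{2j}\ge kA$. On $[0,R^j]$ the function $\sqrt{1+\Gamma}$ is bounded and Lipschitz uniformly in $\eps$. So there is a real polynomial $Q$ with $|Q^2-1-\Gamma|\le\frac14$ on this interval, whose degree and coefficients are bounded by some integer $m=m(k,A)\ge1$. Let $K(t)=Q(\sin(\nu t)/\nu)$ with $\nu=\eps^{1/(4m)}$. Then $K^2=O(\eps^{-1/2})$ on $\R$, and $K-Q\to0$ uniformly on $[0,R^j]$ as $\eps\to0$. Thus \eqref{goalK} holds for small $\eps$. The type of $F$ is at most $2m\eps^{1+1/(4m)}$, which is less than $\pi/\lambda$ if $\lambda\le\eps^{-1-1/(5m)}$ and $\eps$ is small.
\end{proof}

\section{Stability of Second-Order Filters}\label{sec:stab}
The analysis has three parts. First, we find an energy that decreases outside a compact set when the input is constant. Second, we show that a slowly varying input can increase this energy only by a bounded amount, which proves Theorem~\ref{thm:gen}. Finally, we treat long filters by a trajectory argument, which makes the estimates uniform in $k$.

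\subsection{An energy inequality}
Let $h$ be as in Theorem~\ref{thm:gen}. Since $G(0)=1$ and $G$ has no zero in $[0,1]$, we have $\kappa:=G(1)>0$. Put
\[
\tau=\frac{G'(1)}{G(1)},\qquad\beta=\frac{2\tau+1}4>0,\qquad x_n=u_n-\frac{s_n}2 .
\]
The function $\kappa/G(z)-1-\tau(1-z)$ is holomorphic near the closed unit disc and vanishes to second order at $z=1$. Its quotient by $(1-z)^2$ therefore has summable Taylor coefficients, and $\kappa v-u-\tau s$ is the convolution of these coefficients with the bounded sequence $\Delta^2u$. As $u+\tau s=x+2\beta s$, inequality \eqref{sign} gives a constant $B=B(h)$ with
\begin{equation}\label{planar}
q_n(x_n+2\beta s_n)\ge-B\qquad(n\ge0).
\end{equation}
We define the energy
\begin{equation}\label{energy}
E_n:=1+\beta^2+\tfrac12s_n^2+|x_n+\beta s_n|-y_nx_n\ \ge\ 1+\tfrac14s_n^2+|x_n|-y_nx_n .
\end{equation}
Lyapunov functions consisting of a square and an absolute value were used for second-order schemes with zero input by Ward \cite{Ward}, following work of S.~Zeng. The shift by $\beta s_n$ makes the decrease strict.

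\begin{lemma}\label{lem:energy}
Let $n\ge0$ and suppose that $(x_n,s_n)$ lies outside the compact set
\[
\mathcal K=\big\{(x,s):\ |s|\le\max\{\beta,B/\beta\},\ |x+\beta s|\le B+\beta^2\big\}.
\]
Then, with $r_n=\max\big\{\frac{1-y_n}{1-y_{n-1}},\frac{1+y_n}{1+y_{n-1}}\big\}$,
\begin{equation}\label{decay}
E_n+\beta(1-|y_n|)\le E_{n-1}-x_{n-1}\Delta y_n\le r_nE_{n-1}.
\end{equation}
\end{lemma}
\begin{proof}
Let $z_n=x_n+\beta s_n$ and choose $\sigma\in\{\pm1\}$ with $\sigma z_n=|z_n|$, so that $|z_n|-|z_{n-1}|\le\sigma\Delta z_n$. Since $\Delta x_n=(s_n+s_{n-1})/2$, we have $\frac12(s_n^2-s_{n-1}^2)=(y_n-q_n)\Delta x_n$. Therefore
\[
E_n-E_{n-1}+x_{n-1}\Delta y_n\le(\sigma-q_n)\Delta x_n+\beta\sigma(y_n-q_n).
\]
If $\sigma=q_n$, the right-hand side is at most $-\beta(1-|y_n|)$. If $\sigma=-q_n$, then \eqref{planar} reads $\beta q_ns_n\ge|z_n|-B$. Outside $\mathcal K$ this forces $q_ns_n\ge\beta$. Since $q_n\Delta x_n=q_ns_n+\frac12(1-q_ny_n)\ge\beta$, the right-hand side is at most $-2\beta+\beta(1+|y_n|)$. This proves the first inequality.

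For the second, suppose that $\Delta y_n\le0$; the other case is symmetric. By \eqref{energy} we have $x_{n-1}\le E_{n-1}/(1-y_{n-1})$, so $E_{n-1}-x_{n-1}\Delta y_n\le\frac{1-y_n}{1-y_{n-1}}E_{n-1}$.
\end{proof}

The lemma already gives stability at all amplitudes, with explicit constants but a larger rate.

\begin{example}\label{ex}
For the standard scheme $k=1$ we have $u=v$, $\beta=\frac14$ and $B=1$. The initial state lies in $\mathcal K$, and the energy is at most $13$ on $\mathcal K$. If $E_{n-1}\le13$, then $|x_{n-1}|\le12/\eps$. By \eqref{decay}, the bound $E_n\le13$ thus propagates if $\omega\le\eps^2/48$. Since $|v_n|\le|x_n|+|s_n|/2\le E_n/\eps$, we obtain
\[
V(1,\mu,\lambda)\le\frac{13}{1-\mu}\qquad\text{for all }0<\mu<1\text{ and }\lambda\ge\frac{48\pi}{(1-\mu)^2}.
\]
\end{example}

\subsection{Stability for a fixed filter}
At rates close to $1/\eps$, the quantity $1-|y_n|$ may change by a large factor during one excursion from $\mathcal K$, so the input cannot be treated as nearly constant. It is, however, close to a polynomial of bounded degree. Such a polynomial has boundedly many intervals of monotonicity, and we bound the growth on each of them. We use the elementary fact that a polynomial $p$ of degree less than $m$ satisfies
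\begin{equation}\label{poly}
\max_J|p|\le C_m\big(|J|/|I|\big)^{m-1}\max_I|p|\qquad\text{for intervals }I\subset J .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Let $m=\lceil1/\delta\rceil$ and assume $\omega\le\eps^{1+1/m}/(4R)$, where $R\ge1$ will be chosen at the end. Constants $C$ depend on $h$ and $m$, but not on $R$. Enlarge $\mathcal K$ to a symmetric compact set that contains all possible initial states $(x_{-1},s_{-1})$.

Consider a time at which the state is in $\mathcal K$, and relabel it as $0$. Suppose that the states at times $1,\dots,N$ are outside $\mathcal K$, where $N\le W:=\lceil R/\eps\rceil$. By symmetry assume $y(0)\ge0$, and put $\gamma(t)=1-y(t)$. As $\omega W\le\frac12\eps^{1/m}$, on $[0,W]$ we have $y\ge-\frac12$ and hence $1-|y|\ge\gamma/3$. Let $p$ be the Taylor polynomial of $\gamma$ at $0$ of degree $m-1$. By \eqref{bern},
\begin{equation}\label{taylor}
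\int_0^W|\gamma'-p'|\,dt\le(\omega W)^m\le\frac\eps2,\qquad\text{so}\qquad\frac\gamma2\le p\le\frac{3\gamma}2\ \text{ on }[0,W].
\end{equation}
We measure the progress of the excursion by the continuous increasing function
\[
A(t):=t\max_{[0,t]}p .
\]
By \eqref{poly}, $A(t')\le C(t'/t)^mA(t)$ for $0<t\le t'\le W$.

\smallskip\noindent\textbf{Step 1: the energy is controlled by $A$.}
Let $1\le n\le N$ and $M=\max_{0\le i\le n}E_i$. By \eqref{energy} we have $|s_i|\le2\sqrt M$, and so $|x_i|\le Cn\sqrt M$ for $0\le i\le n$. The polynomial $p$ has at most $m$ intervals of monotonicity. By \eqref{taylor}, the variation of $y$ on $[0,n]$ is thus at most $(m+1)\max_{[0,n]}p$. Summing the first inequality of \eqref{decay} gives $M\le C+C\sqrt M\,A(n)$. Hence
\begin{equation}\label{EA}
E_n\le C(1+A(n))^2 .
\end{equation}

\noindent\textbf{Step 2: one interval of monotonicity.}
We claim that if $p$ is monotone on $[a,b]\subset[0,N]$, then
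\begin{equation}\label{claim}
A(b)\le C(3+A(a))^{m+1}.
\end{equation}
This is clear if $A(b)\le3$. Otherwise, moving $a$ to the right if necessary, we may assume $A(a)\ge3$. Then $a\ge1$, since $p\le\frac94$. By the growth bound for $A$ we may also assume $b\ge16a$. Put $n=\lceil2a\rceil\le3a$ and $\Pi_i=r_{n+1}\cdots r_i$. Dividing \eqref{decay} at time $i$ by $\Pi_i$, summing, and using \eqref{EA}, we obtain
\begin{equation}\label{sum}
\frac\beta3\sum_{n<i\le b}\frac{\gamma_i}{\Pi_i}\le E_n\le CA(a)^2 .
\end{equation}
There are at least $b/4$ integers in $(n,b/2]$.

Suppose that $p$ is nondecreasing on $[a,b]$. Then $\sum_{n<i\le b}(\Delta y_i)^+\le\eps/2$ by \eqref{taylor}. Since $1\pm y\ge\eps$,
\[
r_i\le\frac{\gamma_i}{\gamma_{i-1}}\exp\Big(\frac{2(\Delta y_i)^+}\eps\Big),\qquad\text{and so}\qquad\Pi_i\le e\,\frac{\gamma_i}{\gamma_n}.
\]
Thus \eqref{sum} gives $b\,p(n)\le CA(a)^2$. By monotonicity and \eqref{poly}, $p(n)\ge\max_{[a,2a]}p\ge A(a)/(Ca)$. Therefore $b/a\le CA(a)$, and the growth bound yields \eqref{claim}.

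Suppose that $p$ is nonincreasing on $[a,b]$. The same argument with $1+y$ in place of $1-y$ gives $\Pi_i\le e\frac{1+y_i}{1+y_n}\le4e$. The terms with $i\le b/2$ in \eqref{sum} now show that $b\,p(b/2)\le CA(a)^2$. As $p(b/2)=\max_{[b/2,b]}p\ge A(b)/(Cb)$, we again obtain \eqref{claim}.

\smallskip\noindent\textbf{Step 3: the state returns to $\mathcal K$.}
Starting from $A(0)=0$ and applying \eqref{claim} at most $m$ times, we find $A(N)\le C_*$, with $C_*$ independent of $R$. Since $A(N)\ge Np(0)\ge N\eps$, the choice $R=C_*+1$ makes $N=W$ impossible. Hence every excursion from $\mathcal K$ has fewer than $W$ steps, and $E_n\le C$ along it by \eqref{EA}. So $E_n\le C$ at all times. By \eqref{energy}, $|s_n|\le C$ and $|x_n|\le C/(1-|y_n|)$. The theorem follows because $\kappa v-x-2\beta s$ is bounded.
\end{proof}

\subsection{Trajectories for long filters}
We return to the filters \eqref{filter}. The strategy for large $k$ is taken from \cite{JKL}: one shows that values above $1$ and values below $-1$ never occur within one filter length of each other. In \cite{JKL} this is deduced from a bound on the peak of a trajectory, which is the source of the amplitude restriction. We use instead that only the last $k+1$ values of a trajectory matter. These are small however high the peak is.

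\begin{definition}
A \emph{positive trajectory} is a maximal interval of indices $a<n\le b$ on which $v_n>1$. Its length is $T=b-a$. It is \emph{regular} if $v_{a-k},\dots,v_a\ge-1$.
\end{definition}

In the terminology of \cite{JKL}, these are the trajectories generated by generalized positive triggering sequences. For a regular trajectory we put $w_n=v_n+1$ for $a\le n\le b$ and $w_n=0$ for $n<a$. We write $\tilde u=g*w\ge0$ and $\tilde s=\Delta\tilde u$.

\begin{lemma}\label{lem:height}
A regular positive trajectory is finite and satisfies $\gamma_{a+1}<2/k$. Moreover:
\begin{itemize}
\item[i)] $0\le\tilde s_a\le2$, and $\Delta\tilde s_n\le-\gamma_n$ for $a<n\le b$, with equality if $n>a+k$.
\item[ii)] $\max\tilde u\le\min\{2T+2,\ 4/\eps\}$.
\item[iii)] $\max w\le\min\big\{4+\frac{4T}k,\ 2+\frac4{(k+1)\eps}\big\}$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $\tilde s_a=\tilde u_a=w_a\in[0,2]$. On the trajectory $q_n=1$, so
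\[
w_n=\tfrac{k+1}kw_{n-1}-\tfrac1k(v_{n-k-1}+1)-\gamma_n .
\]
For $n=a+1$ this gives $2<2+2/k-\gamma_{a+1}$, and in particular $k\eps<2$. By regularity $v_{n-k-1}+1\ge w_{n-k-1}$, with equality if $n>a+k$. This proves i). Consequently
\[
\tilde s_{a+i}\le2-i\eps,\qquad0\le\tilde u_{a+i-1}\le2i-\tfrac12\eps\,i(i-1),
\]
which shows finiteness and ii). Now apply \eqref{ident} to $w$ at an index $a+i$ where $w$ is maximal:
\[
\kappa\max w\le k\tilde s_{a+i}+\tilde u_{a+i-1}\le2k+i\big(2-(k-\tfrac12)\eps\big)-\tfrac12\eps i^2 .
\]
The right-hand side is at most $2k+2T$. Its maximum over real $i$ is $\frac2\eps+1+\frac\eps2(k-\frac12)^2\le\frac2\eps+k+1$. This gives iii).
\end{proof}

To control the end of a trajectory, we use a discrete inequality of Landau--Kolmogorov type.

\begin{lemma}\label{lem:LK}
For every $r\ge3$ there is $C_r\ge1$ such that, for $W\ge r$ and all real $z_0,\dots,z_W$,
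\[
|\Delta z_W|+W|\Delta^2z_W|\le C_r\Big(\frac1W\max_i|z_i|+W^{r-1}\max_{r\le i\le W}|\Delta^rz_i|\Big).
\]
\end{lemma}
\begin{proof}
Let $p$ be the polynomial of degree less than $r$ that agrees with $z$ at the last $r$ indices. Summing $r$ times gives $|z_i-p(i)|\le W^r\max|\Delta^rz|$ for $0\le i\le W$. Lagrange interpolation at $r$ indices spaced $\lfloor W/r\rfloor$ apart bounds $W|p'|$ and $W^2|p''|$ on $[0,W]$ by a constant times $\max_i|p(i)|$. The claim follows, as $\Delta z_W=\Delta p(W)$ and $\Delta^2z_W=\Delta^2p(W)$.
\end{proof}

\begin{prop}\label{prop:land}
For every $m\ge1$ there is $R=R(m)\ge216$ with the following property. If
\begin{equation}\label{long}
k\ge R\qquad\text{and}\qquad\omega\le R^{-3}k^{-1}(\Lambda/k)^{-1-1/m},
\end{equation}
then every regular positive trajectory satisfies $y_b\ge\frac12$ and $v_n\le k-1$ for $\max\{a,b-k\}\le n\le b$.
\end{prop}
\begin{proof}
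Let $R=216\,C_{m+2}$, with the constant of Lemma~\ref{lem:LK}. If $T\le2k$, then Lemma~\ref{lem:height} gives $\max w\le12$ and $y_b\ge1-2/k-2k\omega\ge\frac12$.

Let $T>2k$, and put $W_0=k+\lceil R/(k\eps)\rceil\le R\Lambda$ and $W=\min\{T-k,W_0\}>k$. Enlarging $C_{m+2}$ if necessary, we have $W\ge m+2$. We apply Lemma~\ref{lem:LK} with $r=m+2$ to $\tilde u_{b-W},\dots,\tilde u_b$. By Lemma~\ref{lem:height} i), the second differences of this sequence are the numbers $-\gamma_n$. By \eqref{bern}, its differences of order $m+2$ are therefore bounded by $\omega^m$, and \eqref{long} gives $W^{m+1}\omega^m\le k/R$. By Lemma~\ref{lem:height} ii), the quotient $\max\tilde u/W$ is at most $4$ if $W=T-k$, and at most $4k/R$ if $W=W_0$. Hence
\[
|\tilde s_b|+W\gamma_b\le C_{m+2}\Big(4+\frac{5k}R\Big)\le\frac k{24}.
\]
In particular $\gamma_b\le\frac1{24}$. Since $\tilde s$ decreases on $[a,b]$ from a value in $[0,2]$, we get $|\tilde s_n|\le k/24$ for all $n\le b$. Now \eqref{window}, applied to $w$, gives $|v_{b-j}-v_b|\le k/2$ for $0\le j\le k$. Finally,
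\[
1\ge v_{b+1}=v_b+\frac{v_b-v_{b-k}}k+y_{b+1}-q_{b+1}\ge v_b-\frac52 .
\]
Thus $v_{b-j}\le k/2+4\le k-1$.
\end{proof}

\subsection{Stability for all filter lengths}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m=\lceil1/\delta\rceil$ and $k_\delta=R(m)$.

\smallskip\noindent\textbf{Upper bound for $k<k_\delta$.}
Condition \eqref{rate} implies $\lambda\ge C_\delta k_\delta^{-1-2\delta}\eps^{-1-\delta}$. So for large $C_\delta$ the bound follows from Theorem~\ref{thm:gen}, applied to finitely many filters.

\smallskip\noindent\textbf{Upper bound for $k\ge k_\delta$.}
For large $C_\delta$, condition \eqref{rate} implies \eqref{long}. We claim that no block $v_{n-k-1},\dots,v_n$ contains both a value above $1$ and a value below $-1$. Otherwise let $N$ be the first $n$ for which this happens. By symmetry we may assume that $v_N<-1$, that one of $v_{N-k-1},\dots,v_{N-1}$ exceeds $1$, and that all of these are at least $-1$.

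By the minimality of $N$, every positive trajectory that begins before $N$ is regular, and it ends before $N$. One of them ends at an index $b\ge N-k-1$. Proposition~\ref{prop:land} gives
\[
y_N\ge\tfrac12-(k+1)\omega\ge0 .
\]
It also gives $v_{N-k-1}\le k-1$, since this value is either at most $1$ or one of the last $k+1$ values of such a trajectory. As $q_N=-1$,
\[
v_N=\frac{k+1}kv_{N-1}-\frac1kv_{N-k-1}+y_N+1\ge-\frac{k+1}k-\frac{k-1}k+1=-1,
\]
a contradiction. Hence all positive trajectories are regular, and Lemma~\ref{lem:height} iii) yields $v_n\le1+\frac4{(k+1)\eps}$ for all $n$. The bound for $-v_n$ follows by symmetry.

\smallskip\noindent\textbf{Lower bound.}
Take the initial values $(v_{-k-1},\dots,v_{-1})=(-1,\dots,-1,1)$, the critical trigger of \cite{JKL}. Then $u_{-2}=-\kappa$ and $s_{-1}=2$. Let $\eps'>\eps$ and $f(t)=\mu\sin(\zeta t)/(\zeta t)$, with $\zeta>0$ so small that $f\in\mathcal B_\mu$ and $\gamma_n\le\eps'$ for $0\le n\le2/\eps$. By \eqref{rise}, $s_{i-1}\ge2-i\eps'$ for $0\le i\le2/\eps'$. Therefore
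\[
\kappa(\|v\|_\infty+1)\ge\sup_nu_n+\kappa\ge\sum_{0\le i\le2/\eps'}(2-i\eps')\ge\frac2{\eps'} .
\]
Letting $\eps'\to\eps$ completes the proof.
\end{proof}

\section{Conclusions and Future Work}
Under sufficient oversampling, greedy second-order $\Sigma\Delta$ schemes with filters of minimal support are stable at every amplitude below $1$, whatever the filter length. The length determines the required rate, which is $k+\frac1{k(1-\mu)}$ up to a subpolynomial factor when $k(1-\mu)$ is small. This expression is smallest for $k$ of order $(1-\mu)^{-1/2}$, the scale that appears in \cite{JKL}.

We have not determined the subpolynomial factor. For fixed $k$, Theorem~\ref{thm:inst} shows that it grows at least like $\log\frac1{1-\mu}$, and it is natural to ask whether it is bounded by a power of this logarithm. Apart from Example~\ref{ex}, we have not computed numerical values for the constants in the sampling rates. Schemes of order three and higher are not covered by our arguments.

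\end{document}
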